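\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\norm}{\trianglelefteq}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\wmu}{\widetilde{\mu}}
\newcommand{\hyp}{\mathfrak{hyp}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sol}{Sol}

\title[Extensions of Benson-Solomon systems: a short proof]{A short proof of
the extension theorem for the Benson-Solomon fusion systems}
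\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{fusion system, linking system, Benson-Solomon fusion system,
complete group}
\subjclass[2020]{Primary 20D20, Secondary 20D45}

\begin{document}

\begin{abstract}
Henke and Lynd showed that the outer automorphism group of a Benson-Solomon
fusion system is a cyclic $2$-group of field automorphisms, and that its
subgroups parametrize the almost simple extensions of the system, all of which
split. We give a shorter proof. It rests on the fact that a local subgroup of
shape $2^4\cdot GL_4(2)$ is a complete group, and it does not require the
automorphism group of the fusion system of $\Spin_7(q)$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

For $q$ an odd prime power, the Benson-Solomon system $\F_{\Sol}(q)$ is a simple
saturated fusion system over a Sylow $2$-subgroup of $\Spin_7(q)$ which is
realized by no finite group. Its fusion pattern goes back to Solomon
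\cite{Sol74} and was given a topological interpretation by Benson \cite{Ben98}.
Constructions are due to Levi and Oliver \cite{LO02,LO05} and to Aschbacher and
Chermak \cite{AC10}. To treat these systems as components in Aschbacher's
classification program, one has to know their automorphisms and their
\emph{almost simple extensions}, that is, the saturated fusion systems $\F$ with
generalized Fitting subsystem $F^*(\F)=\F_{\Sol}(q)$. Both were found by Henke
and Lynd \cite{HL18}. Our aim is a simpler proof of their theorem.

\begin{main}[Henke and Lynd]\label{T:main}
Let $\F_0=\F_{\Sol}(q)$, a fusion system over the $2$-group $S_0$, and let
$2^{l+3}$ be the largest power of $2$ dividing $q^2-1$.
\begin{enumerate}
\item[(a)] The group $\Out(\F_0)$ is cyclic of order $2^l$, generated by the
class of a field automorphism.
\item[(b)] If $\F$ is an almost simple extension of $\F_0$ over $S$, then
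$O^2(\F)=\F_0$, the group $S$ splits over $S_0$, and conjugation induces an
injection $S/S_0\to\Out(\F_0)$.
\item[(c)] Each subgroup of $\Out(\F_0)$ is the image of this injection for
exactly one almost simple extension, up to isomorphism.
\end{enumerate}
\end{main}

By \cite[Theorem~B]{COS08}, $\F_{\Sol}(q)\cong\F_{\Sol}(5^{2^l})$. As in
\cite{HL18}, we take $q=5^{2^l}$ throughout, and field automorphisms refer to
this choice.

The proof in \cite{HL18} passes through $\Spin_7(q)$. It obtains the
automorphisms of the fusion and linking systems of that group from the work of
Steinberg and of Broto, M{\o}ller, and Oliver \cite{BMO19}. It then constructs a
restriction map between automorphism groups of linking systems, and excludes the
diagonal automorphism by comparing orders of automorphisms of the torus
normalizer. The splitting needs a further argument with a specially chosen lift
of the field automorphism.

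All of these steps are replaced here by one Frattini argument. Let $\L_0$ be the
centric linking system of $\F_0$, and let $\Gamma=\Aut(\L_0)$, a group in which
$S_0$ is normal. The group $S_0$ contains a torus $T$ and an elementary abelian
subgroup $A$ of order $16$ with automizer $GL_4(2)$. We check that
$\Gamma=TN_\Gamma(A)$. Since $\Aut_{\L_0}(A)$ is a complete group,
$N_\Gamma(A)$ is a direct product $N_{S_0}(A)\times X$. So $X$ is a complement
to $S_0$ in $\Gamma$, before anything is known about its structure. It then acts
faithfully on $T$ by scalars congruent to $1$ modulo $4$, and there are only
$2^l$ of those.

Several ingredients are familiar. Studying automorphisms of a fusion system
through a torus, or through one local subgroup and its first cohomology, is a
method used in \cite{BMO19,Oli19}. The completeness just mentioned amounts to
the classical fact that $H^1(GL_4(2),\mathbb{F}_2^4)=0$ (see \cite{Bel78}),
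which we prove in the manner of Alperin and Gorenstein \cite{AG72}. The passage
from $\Gamma$ to the extensions follows the outline of \cite{HL18}, and like
that paper it relies on Oliver's general extension theorem \cite{Oli10}. It is
shortened here: the inductive lemma on subsystems of $2$-power index in
\cite{HL18} gives way to a brief computation, and the results on centralizers
and weak normality quoted there from Lynd, Semeraro, and Craven are not needed.
No result of \cite{HL18} is used.

Section~\ref{S:back} fixes notation for linking systems and their
automorphisms. The group $\Gamma$ is computed in Section~\ref{S:aut}, where
Theorem~\ref{T:aut} gives part (a) of Theorem~\ref{T:main}. Parts (b) and (c)
make up Theorem~\ref{T:ext} in Section~\ref{S:ext}. Maps are composed from right
to left, and $c_g(x)=gxg^{-1}$.

\section{Linking systems and their automorphisms}\label{S:back}

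Our general reference is \cite{AKO11}. In this section, $\F$ is a saturated
fusion system over a finite $p$-group $S$.

\subsection{Background on linking systems}
Let $\L$ be a linking system associated to $\F$, with structural functors
$\delta$ and $\pi$ \cite[Definition~1.9]{AOV12}. Its set of objects is closed
under overgroups in $S$, and $\L$ is \emph{centric} if the objects are the
$\F$-centric subgroups. For each object $P$, there are an injection
$\delta_P\colon N_S(P)\to\Aut_\L(P)$ and a surjection
$\pi\colon\Aut_\L(P)\to\Aut_\F(P)$ with $\pi(\delta_P(s))=c_s$. We use the
following properties.
\begin{enumerate}
\item[(L1)] If $P$ is fully centralized, then the kernel of $\pi$ on
$\Aut_\L(P)$ is $\delta_P(C_S(P))$.
\item[(L2)] For $\phi\in\Aut_\L(P)$ and $g\in P$, we have
$\phi\delta_P(g)\phi^{-1}=\delta_P(\pi(\phi)(g))$.
\item[(L3)] If $P\norm Q\leq S$ and $\phi\in\Aut_\L(P)$ normalizes
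$\delta_P(Q)$, then $\pi(\phi)$ extends to some $\beta\in\Aut_\F(Q)$ with
$\phi\delta_P(g)\phi^{-1}=\delta_P(\beta(g))$ for all $g\in Q$.
\end{enumerate}
The first two are among the axioms. For the third, extend $\phi$ to $Q$ by
\cite[Proposition~1.11(e)]{AOV12} and apply (L2) to the extension.

\subsection{Background on automorphisms}\label{SS:aut}
Write $\Aut(\F)$ for the group of fusion preserving automorphisms of $S$, and
set $\Out(\F)=\Aut(\F)/\Aut_\F(S)$. Write $\Aut(\L)$ for the group of isotypical
automorphisms of $\L$ that send inclusions to inclusions. Restriction to
$\delta_S(S)\cong S$ defines a homomorphism
\[
\wmu\colon\Aut(\L)\longrightarrow\Aut(\F),
\]
and $\gamma\in\Aut(\L)$ acts as $\wmu(\gamma)$ on objects and on the morphisms
in the image of $\delta$. Conjugation by the restrictions of $\delta_S(s)$, for
$s\in S$, is an automorphism $\hat c_s$ of $\L$, and
\[
\wmu(\hat c_s)=c_s,\qquad
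\gamma\,\hat c_s\,\gamma^{-1}=\hat c_{\wmu(\gamma)(s)}.
\]
The homomorphism $s\mapsto\hat c_s$ has kernel $Z(\F)$. For all of this, see
\cite[Proposition~6]{Oli10} and \cite[\S1.3]{AOV12}.

Let $\mathcal{Z}_\F$ be the functor $P\mapsto Z(P)$ on the orbit category of
$\F$-centric subgroups. If its higher limits vanish in positive degrees, then
$\F$ has a centric linking system $\L$, unique up to isomorphism
\cite[Proposition~3.1]{BLO03}. In that case $\wmu$ induces an isomorphism of
outer automorphism groups \cite[Proposition~III.5.12]{AKO11}. By (L1), this says
that $\wmu$ is surjective with kernel $\{\hat c_z\mid z\in Z(S)\}$.

\section{Automorphisms}\label{S:aut}

From now on, $\F_0=\F_{\Sol}(5^{2^l})$ is a Benson-Solomon system over $S_0$,
and $k=l+2$. The following facts are all that we need to know about it.
\begin{enumerate}
\item[(S1)] There is exactly one subgroup $T\leq S_0$ isomorphic to
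$(C_{2^k})^3$. We have $C_{S_0}(T)=T$ and $\Aut_{\F_0}(T)=\gen{-1}\times G$,
where $-1$ is inversion and $G\cong GL_3(2)$ acts faithfully on
$E:=\Omega_1(T)$ \cite[Lemmas~4.3 and~4.9, Proposition~5.4]{AC10}.
\item[(S2)] The subgroup $E$ lies in an elementary abelian subgroup $A\leq S_0$
of order $16$ with $\Aut_{\F_0}(A)=\Aut(A)$. This is the subgroup $E_*$ of
\cite[Lemma~3.1]{LO02}.
\item[(S3)] The field automorphism $x\mapsto x^5$ induces an automorphism $\psi$
of $\F_0$ \cite[Lemma~5.7]{AC10}. As $T$ lies in the split torus, $\psi(t)=t^5$
for $t\in T$.
\item[(S4)] The system $\F_0$ is simple \cite{Lin06}, so that $Z(\F_0)=1$ and
$O^2(\F_0)=\F_0$. The higher limits of $\mathcal{Z}_{\F_0}$ vanish in positive
degrees \cite[Lemma~3.2]{LO02}.
\end{enumerate}
Facts (S1) and (S2) are also recorded in \cite[\S2]{LS23}. The count of classes
of rank three subgroups in \cite[Lemma~3.1]{LO02} was corrected in
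\cite{Oli23}; we do not use that count, and the facts above are unaffected.

\subsection{A subgroup of order sixteen}
By (S1) and the Sylow axiom, $S_0/T$ acts on $T$ as a Sylow $2$-subgroup of
$\gen{-1}\times G$. Thus $|S_0:T|=16$, the subgroup $R:=C_{S_0}(E)$ contains $T$
with index $2$, and the elements of $R-T$ invert $T$. Fix $d\in A-E$. Then
$R-T=Td$ consists of involutions. For $e\in Td$ and $t\in T$, we have
$tet^{-1}=t^2e$. This has two consequences.
\begin{itemize}
\item The conjugacy class of $e$ under $T$, and also under $R=T\gen{e}$, is the
coset $\Phi(T)e$.
\item The elementary abelian subgroups of $S_0$ of order $16$ containing $E$ are
the groups $E\gen{e}$ with $e\in Td$. Each is its own centralizer in $S_0$, and
its normalizer in $T$ is $\Omega_2(T)$.
\end{itemize}
Let $\A$ be the set of those subgroups $A'=E\gen{e}$ for which
$\Aut_{\F_0}(A')=\Aut(A')$, and set $N=N_{S_0}(A)$. The next lemma is close to
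the analysis of elementary abelian subgroups in \cite{LO02,AC10}. We derive it
from (S1) and (S2).

\begin{lemma}\label{L:A}
The following hold.
\begin{enumerate}
\item[(a)] The centralizer $C_{\F_0}(E)$ is the fusion system of the $2$-group
$R$.
\item[(b)] The group $T$ acts transitively on $\A$.
\item[(c)] The subgroup $A$ is $\F_0$-centric, $S_0=TN$, and $|N|=2^{10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Being normal in $S_0$, the subgroup $E$ is fully centralized. So
$\C:=C_{\F_0}(E)$ is a saturated fusion system over $R$. Let $E\leq P\leq R$,
and let $\phi\in\Aut_\C(P)$ have odd order. The abelian group
$P\cap T=E\cup\{x\in P\mid x^2\neq1\}$ is $\phi$-invariant. As $\phi$
centralizes $\Omega_1(P\cap T)=E$, it centralizes $P\cap T$. Since
$|P:P\cap T|\leq2$, we get $\phi=1$. Hence $\Aut_\C(P)$ is a $2$-group for every
$\C$-centric subgroup $P$, and (a) follows from Alperin's fusion theorem.

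By the extension axiom, some $\theta\in\Aut_{\F_0}(R)$ induces an automorphism
of order $7$ on $E$. It normalizes $T$, and it has no nontrivial fixed point on
$T/\Phi(T)\cong E$. Therefore at most one coset of $\Phi(T)$ in $Td$ is
$\theta$-invariant. Now let $A'=E\gen{e}\in\A$. There is
$\eta\in\Aut_{\F_0}(A')$ which agrees with $\theta$ on $E$ and fixes $e$. Then
$\theta\eta^{-1}\colon A'\to R$ is a morphism in $\C$ sending $e$ to
$\theta(e)$. By (a), $\theta(e)\in\Phi(T)e$, so the coset $\Phi(T)e$ is
$\theta$-invariant. The same is true of $\Phi(T)d$, because $A\in\A$. Thus $e$
is $T$-conjugate to $d$, which proves (b).

Since $S_0$ permutes $\A$, part (b) gives $S_0=TN$, and so
$|N|=16\,|\Omega_2(T)|=2^{10}$. Finally, let $\phi\in\Hom_{\F_0}(A,S_0)$. By the
extension axiom, the inverse of $\phi|_E$ extends to a morphism
$C_{S_0}(\phi(E))\to R$. This morphism embeds $C_{S_0}(\phi(A))$ into the
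centralizer of some $E\gen{e}$, a group of order $16$. So $A$ is centric.
\end{proof}

Recall that a group $M$ is \emph{complete} if conjugation $M\to\Aut(M)$ is an
isomorphism.

\begin{lemma}\label{L:complete}
Let $M$ be a finite group with an elementary abelian normal subgroup $V$ of
order $16$ such that $C_M(V)=V$ and $M/V\cong GL_4(2)$. Then $M$ is complete.
\end{lemma}

\begin{proof}
Clearly $Z(M)=1$. Let $\beta\in\Aut(M)$. Then $\beta$ normalizes $V=O_2(M)$, and
after composing with an inner automorphism we may assume that $\beta$
centralizes $V$. It then centralizes $M/V$, which is faithful on $V$.

Identify $M/V$ with $\Alt(8)$. A scalar of order $3$ for an
$\mathbb{F}_4$-structure on $V$ commutes with an element of order $5$, so it is
a $3$-cycle. Hence $C_V(y)=1$ whenever $y\in M$ maps to a $3$-cycle. For such a
$y$, all elements of $Vy$ are conjugate under $V$, and so $C_M(y)$ maps
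isomorphically onto $C_{M/V}(Vy)$. In particular, if $\beta$ fixes $y$, then it
centralizes $C_M(y)$.

Choose $y_1$ mapping to $(1\,2\,3)$. As $\beta(y_1)\in Vy_1$, we may adjust
$\beta$ by conjugation by an element of $V$ so that it fixes $y_1$. Then $\beta$
centralizes $C_M(y_1)$. This group contains an element $y_2$ mapping to
$(6\,7\,8)$, so $\beta$ centralizes $C_M(y_2)$ as well. Each $3$-cycle
$(4\,5\,i)$ commutes with $(1\,2\,3)$ or with $(6\,7\,8)$, and these $3$-cycles
generate $\Alt(8)$. Thus $M=V\gen{C_M(y_1),C_M(y_2)}$, and $\beta=1$.
\end{proof}

\subsection{The automorphism group of the linking system}
Let $\L_0$ be the centric linking system of $\F_0$, and set $\Gamma=\Aut(\L_0)$.
By (S4) and \S\ref{SS:aut}, the map $s\mapsto\hat c_s$ identifies $S_0$ with a
normal subgroup of $\Gamma$. Under this identification, $\wmu$ is the action of
$\Gamma$ on $S_0$ by conjugation, and
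\begin{equation}\label{E:gamma}
\wmu(\Gamma)=\Aut(\F_0),\qquad C_\Gamma(S_0)=\ker\wmu=Z(S_0).
\end{equation}

\begin{theorem}\label{T:aut}
We have $\Gamma=S_0\rtimes X$ with $X$ cyclic of order $2^l$. In particular,
$\Aut(\F_0)$ is a $2$-group and $\Aut_{\L_0}(S_0)=\delta_{S_0}(S_0)$. The map
$\wmu$ induces an isomorphism $\Gamma/S_0\to\Out(\F_0)$, and $\Out(\F_0)$ is
generated by the class of $\psi$.
\end{theorem}

\begin{proof}
The group $\Gamma$ normalizes $T$ and permutes $\A$, so $\Gamma=TN_\Gamma(A)$ by
Lemma~\ref{L:A}(b). By Lemma~\ref{L:A}(c), $A$ is an object of $\L_0$. Set
$M=\Aut_{\L_0}(A)$. By (L1), (L2), and (S2), Lemma~\ref{L:complete} applies with
$V=\delta_A(A)$, so $M$ is complete. The action of $N_\Gamma(A)$ on $M$ is
therefore a homomorphism
\[
\rho\colon N_\Gamma(A)\longrightarrow\Aut(M)\cong M,
\]
whose restriction to $N$ is the injection $\delta_A$. Since $|N|=2^{10}$, the
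group $\rho(N)$ is a Sylow $2$-subgroup of $M$. It is self-normalizing, because
the Sylow $2$-subgroups of $GL_4(2)$ are. But $N$ is normal in $N_\Gamma(A)$, so
the image of $\rho$ is $\rho(N)$. With $X=\ker\rho$, we conclude that
\[
N_\Gamma(A)=N\times X\qquad\text{and hence}\qquad\Gamma=S_0\rtimes X.
\]

Next consider the action of $X$ on $T$. It is faithful, since $C_X(T)$
centralizes $TN=S_0$ and so lies in $X\cap Z(S_0)=1$ by \eqref{E:gamma}. Let
$\xi\in\Aut(T)$ be induced by an element of $X$. Then $\xi$ centralizes
$\Omega_2(T)\leq N$, and it normalizes $G$, the commutator subgroup of
$\Aut_{\F_0}(T)$. For $g\in G$, the elements $\xi g\xi^{-1}$ and $g$ of $G$
agree on $E$, so they are equal. Now $GL_3(2)$ spans the matrix algebra
$\End(E)\cong\End(T)/2\End(T)$, and so $G$ spans $\End(T)$ by Nakayama's lemma.
Thus $\xi$ is central in $\End(T)$. In other words, it is a power map
$t\mapsto t^\lambda$, and $\lambda\equiv1\pmod4$ because $\xi$ centralizes
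$\Omega_2(T)$. The residues congruent to $1$ modulo $4$ form the cyclic subgroup
$\gen{5}$ of $(\mathbb{Z}/2^k)^\times$, which has order $2^l$. Hence $X$ is
cyclic of order dividing $2^l$.

It follows that $\Gamma$ and $\Aut(\F_0)$ are $2$-groups. So
$\Aut_{\F_0}(S_0)=\Inn(S_0)$ by the Sylow axiom, and
$\Aut_{\L_0}(S_0)=\delta_{S_0}(S_0)$ by (L1). Now \eqref{E:gamma} gives
$X\cong\Gamma/S_0\cong\Out(\F_0)$. Finally, suppose that $\psi^i\in\Inn(S_0)$.
Then $t\mapsto t^{5^i}$ is an element of $\Aut_{\F_0}(T)$ centralizing $E$, so
$5^i\equiv\pm1\pmod{2^k}$ by (S1). The sign is positive since $k\geq2$, and thus
$2^l$ divides $i$. The class of $\psi$ therefore has order at least $2^l$, which
completes the proof.
\end{proof}

\section{Extensions}\label{S:ext}

\subsection{Background on extensions}
Let $\F$ be a saturated fusion system over a $2$-group $S$ containing $\F_0$ as
a subsystem. Then $\F_0$ is \emph{weakly normal} in $\F$ if $S_0$ is strongly
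closed, $\Aut_\F(S_0)\leq\Aut(\F_0)$, and the \emph{Frattini condition} holds:
each morphism of $\F$ between subgroups of $S_0$ is a morphism of $\F_0$
followed by an element of $\Aut_\F(S_0)$. Normality, written $\F_0\norm\F$,
requires in addition an extension condition \cite[Definition~I.6.1]{AKO11}, which
is automatic when $C_S(S_0)\leq S_0$.

We quote five general results, each specialized to our situation by means of
(S4) and Theorem~\ref{T:aut}.
\begin{enumerate}
\item[(E1)] If $\F_0\norm\F$, there is a largest subgroup $K=C_S(\F_0)$ of
$C_S(S_0)$ such that $\F_0\subseteq C_\F(K)$. We have $F^*(\F)=\F_0$ if and only
if $\F_0\norm\F$ and $C_S(\F_0)\leq S_0$, and then $C_S(\F_0)=Z(\F_0)=1$
\cite[Theorem~6, Chapters~6 and~9]{Asc11}.
\item[(E2)] Let $\hyp(\F)=\gen{[P,O^2(\Aut_\F(P))]\mid P\leq S}$. Then $O^2(\F)$
is the unique saturated subsystem over $\hyp(\F)$ which contains
$O^2(\Aut_\F(P))$ for all $P\leq\hyp(\F)$ \cite[Theorem~I.7.4]{AKO11}.
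\item[(E3)] If $\F_0\norm\F$, there is a unique saturated subsystem $\F_0S$ of
$\F$ over $S$ with $O^2(\F_0S)=\F_0$ \cite[Theorem~1]{Hen13}.
\item[(E4)] If $O^2(\F)=\F_0$, then $\F$ has a linking system $\L$ such that
$\L_0\norm\L$ is a normal pair \cite[Proposition~1.31]{AOV12}; this uses the
existence of centric linking systems \cite{Che13}. In a normal pair, $\L_0$ is a
subcategory of $\L$ with the restricted structural functors, and conjugation by
any element of $\Aut_\L(S_0)$ is an automorphism of $\L_0$.
\item[(E5)] Let $S$ be a finite $2$-group with $S_0\norm S$. Let
$\tau\colon S\to\Gamma$ be a homomorphism which is the identity on $S_0$ and
satisfies $\wmu(\tau(s))=c_s|_{S_0}$ for all $s\in S$. Then there are a
saturated fusion system $\F$ over $S$ in which $\F_0$ is weakly normal, and an
associated normal pair $\L_0\norm\L$, such that $\Aut_\L(S_0)=\delta_{S_0}(S)$
and each $\delta_{S_0}(s)$ acts on $\L_0$ as $\tau(s)$. These conditions
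determine $\F$ and $\L$ up to isomorphism \cite[Theorem~9]{Oli10}.
\end{enumerate}

\subsection{Almost simple extensions}
We now show that the almost simple extensions of $\F_0$ correspond to the groups
between $S_0$ and $\Gamma$. The argument for injectivity below is the easy
inclusion in Semeraro's comparison of centralizers \cite[Theorem~A]{Sem15}. A
similar use of the Frattini condition can be found in \cite[\S1]{Oli16}.

\begin{theorem}\label{T:ext}
The following hold.
\begin{enumerate}
\item[(a)] Let $\F$ be a saturated fusion system over $S$ with $F^*(\F)=\F_0$.
Then $S$ splits over $S_0$, the map $S/S_0\to\Out(\F_0)$ is injective, and
$O^2(\F)=\F_0$.
\item[(b)] For each $B\leq\Out(\F_0)$ there is such a system $\F$, unique up to
isomorphism, for which $S/S_0$ has image $B$. One can take $S$ to be the
preimage $S_B$ of $B$ in $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
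Let $\F$ be as in (a). Set $\F_1=\F_0S$, and choose an associated normal pair
$\L_0\norm\L_1$ by (E4). The group $\Aut_\F(S_0)\leq\Aut(\F_0)$ is a $2$-group
by Theorem~\ref{T:aut}, so it equals $\Aut_S(S_0)$ by the Sylow axiom. Hence
$\Aut_{\L_1}(S_0)=\delta_{S_0}(S)$ by (L1). Conjugation on $\L_0$ now defines a
homomorphism $\tau\colon S\to\Gamma$, which is the identity on $S_0$ and
satisfies $\wmu(\tau(s))=c_s|_{S_0}$.

Let $K=\ker\tau$, so that $K\leq C_S(S_0)$. If $P$ is $\F_0$-centric and
$\phi\in\Aut_{\L_0}(P)$, then $\phi$ centralizes $\delta_P(K)$ and normalizes
$\delta_P(P)$. By (L3), $\pi(\phi)$ extends in $\F_1$ to an automorphism of $PK$
which is the identity on $K$. So $\F_0\subseteq C_\F(K)$ by Alperin's fusion
theorem, and $K=1$ by (E1). We may thus identify $S$ with $\tau(S)$, and then
\[
S_0\leq S\leq\Gamma=S_0\rtimes X.
\]
Consequently $S=S_0\rtimes(S\cap X)$, and the cyclic group $S/S_0$ embeds in
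$\Gamma/S_0\cong\Out(\F_0)$.

Let $P\leq S$, and let $\phi\in\Aut_\F(P)$ have odd order. Then $\phi$ acts
trivially on the cyclic $2$-group $P/(P\cap S_0)$. This shows that
$\hyp(\F)\leq S_0$, and equality holds since $\hyp(\F_0)=S_0$. If $P\leq S_0$,
use the Frattini condition to write $\phi=\alpha\phi_1$ with
$\alpha\in\Aut_\F(S_0)$ and $\phi_1\in\Hom_{\F_0}(P,S_0)$. Because $\alpha$
preserves $\F_0$, induction gives $\phi^n=\alpha^n\phi_n$ with
$\phi_n\in\Hom_{\F_0}(P,S_0)$ for all $n\geq1$; indeed, one can take
$\phi_{n+1}=(\alpha^{-1}\phi_n\alpha)\phi_1$. Let $n$ be the order of $\alpha$,
a power of $2$. Then $\phi\in\gen{\phi^n}\leq\Aut_{\F_0}(P)$. Therefore
$O^2(\F)=\F_0$ by (E2), and (a) is proved. Note also that $\F=\F_1$ by (E3).

Now fix $B\leq\Out(\F_0)$. The group $S_B$ is a $2$-group, and the inclusion
$S_B\to\Gamma$ satisfies the hypotheses of (E5). Let $\F_B$ be the resulting
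fusion system. Since $C_{S_B}(S_0)=Z(S_0)$ by \eqref{E:gamma}, we have
$\F_0\norm\F_B$ and $C_{S_B}(\F_0)\leq S_0$. So $F^*(\F_B)=\F_0$ by (E1), and
$S_B/S_0$ has image $B$ by construction. Conversely, let $\F$ be as in (a), with
$S/S_0$ having image $B$. The identification made above gives $S=S_B$, and the
pair $(\F,\L_1)$ satisfies the conditions of (E5) for the same inclusion
$S_B\to\Gamma$. Hence $\F\cong\F_B$.
\end{proof}

\end{document}
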